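\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\bl}{{\pmb\lambda}}
\newcommand{\bmu}{{\pmb\mu}}
\newcommand{\K}{\mathbb K}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathcal E}
\newcommand{\CT}{\operatorname{CT}}

\begin{document}

\title{The scalar products that admit multi-Macdonald polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gonz\'alez and Lapointe found a scalar product on multi-symmetric functions that has an orthogonal basis triangular in the dominance ordering. We determine all multiplicative scalar products, symmetric or not, with this property. They are those whose Gaussian pivots are Macdonald weights or Uglov's limits of these, and the basis is always a product. We then prove an existence theorem for an infinite family of other dominance orderings and a scalar product attached to the cyclic quiver. The resulting polynomials do not factor in general, and include a $q$-deformation of Shoji's Hall--Littlewood functions.
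\end{abstract}

\keywords{Macdonald polynomials, multi-symmetric functions}

\maketitle

\section{Introduction}

Fix $n\ge1$ and a field $\K$ of characteristic zero. We work with multi-symmetric functions over $\K$ in $n$ infinite alphabets $x^{(a)}=x^{(a)}_1,x^{(a)}_2,\dots$. They have the basis $m_\bl=m_{\lambda^{(1)}}(x^{(1)})\cdots m_{\lambda^{(n)}}(x^{(n)})$, indexed by multi-partitions $\bl=(\lambda^{(1)},\dots,\lambda^{(n)})$. Gonz\'alez and Lapointe \cite[Theorem~1]{GL} proved that one particular scalar product has an orthogonal basis that is triangular in the $m_\bl$. Our aim is to find all the scalar products for which their theorem holds, and then to extend it to other orderings.

List all the variables in some order in which $x^{(a)}_i$ precedes $x^{(a)}_{i+1}$. An initial segment of the list is recorded by the vector $N\in(\N\cup\{\infty\})^n$ that counts its variables in each alphabet. The list defines a dominance ordering on multi-partitions of equal degree:
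\[
\bmu\le\bl\iff S_N(\bmu)\le S_N(\bl)\ \text{ for every initial segment }N,
\qquad S_N(\bl)=\sum_a\sum_{i\le N_a}\lambda^{(a)}_i .
\]
Listing the alphabets one after the other gives the ordering of \cite{GL}, which we call the \emph{standard} ordering.

Any triangular basis can be declared orthogonal, so the scalar product has to be tied to the ring structure. We consider all \emph{multiplicative} scalar products, that is, all nondegenerate graded Hopf pairings. Such a form $\langle\cdot,\cdot\rangle_V$ is given by a sequence $V=(V_r)_{r\ge1}$ of invertible $n\times n$ matrices, through its reproducing kernel
\[
\Pi_V(x,y)=\exp\Bigl(\sum_{r\ge1}\frac1r\sum_{a,b}V_r(a,b)\,p_r(x^{(a)})\,p_r(y^{(b)})\Bigr).
\]
We call $V$ \emph{admissible} for an ordering if there are bases $\{P_\bl\}$ and $\{P^*_\bl\}$ such that
\begin{align*}
1)&\quad P_\bl\text{ and }P^*_\bl\text{ are both of the form } m_\bl+\text{lower terms},\\
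2)&\quad \langle P_\bl,P^*_\bmu\rangle_V=0\quad\text{if }\bl\ne\bmu .
\end{align*}
These bases are unique, and they coincide when the $V_r$ are symmetric. Let $\Delta_a(r)$ be the leading principal $a\times a$ minor of $V_r$, with $\Delta_0(r)=1$. The \emph{pivots} of $V$ are the sequences $v^{(a)}_r=\Delta_a(r)/\Delta_{a-1}(r)$.

\begin{theorem}\label{main}
The sequence $V$ is admissible for the standard ordering if and only if no $\Delta_a(r)$ vanishes and each of the pivots $v^{(1)},\dots,v^{(n)}$ has one of the following forms, with parameters in $\overline\K$ and $c\ne0$:
\begin{enumerate}
\item[(M)] $v_r=c^r\,\dfrac{1-t^r}{1-q^r}$, where $q^it^j\ne1$ for all $(i,j)\in\N^2\setminus\{(0,0)\}$;
\item[(U)] $v_r=c^r\beta$ if $k\mid r$ and $v_r=c^r$ otherwise, where $k\ge1$ is an integer and $\beta\notin\Q_{\le0}$.
\end{enumerate}
\end{theorem}

For one alphabet, (M) gives the Macdonald polynomials, while (U) gives the Jack polynomials ($k=1$) and Uglov's root of unity limits \cite{U}. The types and parameters of the $n$ pivots are independent of each other, and there is no further condition on $V$. The theorem is reduced to one alphabet by the following factorization.

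\begin{proposition}\label{factor}
The sequence $V$ is admissible for the standard ordering if and only if no $\Delta_a(r)$ vanishes and each pivot is admissible for one alphabet. In that case, write $V_r=L_r\operatorname{diag}(v_r^{(1)},\dots,v_r^{(n)})\,U_r$ with $L_r$ lower and $U_r$ upper unitriangular, and define alphabets by
\[
p_r[A_a]=\sum_b L_r(b,a)\,p_r(x^{(b)}),\qquad p_r[A^*_a]=\sum_b U_r(a,b)\,p_r(x^{(b)}).
\]
If $P^{v}_\lambda$ denotes the basis attached to a sequence $v$, then
\[
P_\bl=\prod_a P^{v^{(a)}}_{\lambda^{(a)}}[A_a],\qquad P^*_\bl=\prod_a P^{v^{(a)}}_{\lambda^{(a)}}[A^*_a].
\]
\end{proposition}

The factorization comes from the fact that the alphabets are listed one after the other. When they are interleaved it is lost, but an existence theorem remains. Let $\xi\in\mathbb R^n$ satisfy $\xi_a-\xi_b\notin\mathbb Z$ for $a\ne b$. The \emph{$\xi$-ordering} is obtained by listing the variables $x^{(a)}_i$ by increasing value of $i+\xi_a$.

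\begin{theorem}\label{cyclic}
Let $\K=\Q(q,t_1,\dots,t_n)$, and read the index $a$ modulo $n$. The scalar product with reproducing kernel
\begin{equation}\label{cyckernel}
\Pi(x,y)=\prod_{a=1}^n\prod_{i,j}\frac{(t_a\,x_i^{(a+1)}y_j^{(a)};q)_\infty}{(x_i^{(a)}y_j^{(a)};q)_\infty}
\end{equation}
is admissible for every $\xi$-ordering.
\end{theorem}

Factorizations as in Proposition~\ref{factor} were obtained for particular scalar products in \cite{BLM} and \cite{GL}, and by Haiman for generic wreath Macdonald polynomials (see \cite[\S4]{OS2}). Our proof of it follows their idea.

For $n=1$ the classification problem goes back to Kerov \cite{K1,K2} (see also \cite{MM}). He related it to three-term recurrences and to the Feldheim--Lanzewizky theorem on Fej\'er's generalized Legendre polynomials, and the last step of Section~\ref{secmain} follows this classical idea. We claim no priority for the list (M), (U) when $n=1$. We have not been able to verify that its completeness has been deduced from triangularity alone, so we prove it in full.

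At $q=0$, the kernel \eqref{cyckernel} is that of Shoji's Hall--Littlewood functions \cite{S2}, which are also studied in \cite{FI,OS1}. Shoji's own two-parameter functions \cite{S1} use a different kernel and are defined by means of a total order. To our knowledge Theorem~\ref{cyclic} is new for $n\ge2$.

Section~\ref{secprop} recovers the theorem of \cite{GL} and describes some specializations. For the $\xi$-orderings we prove existence only: we do not classify the admissible scalar products.

\section{Basic definitions}\label{secdef}

We follow \cite{Mac} for partitions and symmetric functions. In plethystic notation, $X^{(a)}=x^{(a)}_1+x^{(a)}_2+\cdots$ and $\Omega[X]=\exp\sum_r p_r[X]/r$. Two bases $\{u_i\}$ and $\{u_i^*\}$ are dual for $\langle\cdot,\cdot\rangle_V$ exactly when $\Pi_V=\sum_i u_i(x)u^*_i(y)$. In particular
\begin{equation}\label{gram}
\langle p_r(x^{(a)}),p_r(x^{(b)})\rangle_V=r\,V_r^{-1}(b,a),
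\end{equation}
and $V$ is admissible if and only if there are unitriangular bases with
\begin{equation}\label{ldu}
\Pi_V(x,y)=\sum_\bl b_\bl\,P_\bl(x)P^*_\bl(y),\qquad b_\bl\ne0 .
\end{equation}
An expansion \eqref{ldu} itself forces the $V_r$ to be invertible. Indeed, if $V_r$ were singular, a nonzero combination of the derivations $\partial/\partial p_r(x^{(a)})$ would kill $\Pi_V$, and hence every $P_\bl$.

Fix a degree, and list the multi-partitions from the top down along a linear extension of the ordering. Then \eqref{ldu} is the Gauss factorization of the matrix of $\Pi_V$ in the monomial basis. The leading principal minors of this matrix are the partial products of the $b_\bl$. The coefficients of $P_\bl$ and $P_\bl^*$ are polynomials in its entries divided by these minors. This proves uniqueness, shows that admissibility is unaffected by extension of the field, and gives the following.

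\begin{lemma}\label{special}
Let $V$ have entries in a local domain $\mathcal O\supset\Q$ and be admissible over its fraction field. The reduction of $V$ modulo the maximal ideal is admissible if and only if every $b_\bl$ is a unit of $\mathcal O$. Its expansion \eqref{ldu} is then the reduction of that of $V$.
\end{lemma}

Let $\deg_N f$ be the total degree of $f$ in the variables $x_i^{(a)}$ with $i\le N_a$. We have $\deg_N m_\bmu=S_N(\bmu)$, and distinct $m_\bmu$ share no monomial. So a homogeneous $f$ of degree $|\bl|$ is a combination of the $m_\bmu$ with $\bmu\le\bl$ if and only if
\begin{equation}\label{degcrit}
\deg_N f\le S_N(\bl)\quad\text{for every initial segment }N .
\end{equation}

Finally, we use Macdonald's theorem \cite[VI, (4.7), (4.13), (6.19)]{Mac}. For $n=1$, the sequence $v_r=(1-t^r)/(1-q^r)$ is admissible over $\Q(q,t)$, with basis $P^{(q,t)}_\lambda$ and
\begin{equation}\label{bmac}
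b_\lambda=\prod_{\square\in\lambda}\frac{1-q^{a(\square)}t^{l(\square)+1}}{1-q^{a(\square)+1}t^{l(\square)}},
\end{equation}
where $a(\square)$ and $l(\square)$ are the arm and leg lengths. Replacing $v_r$ by $c^rv_r$ multiplies $b_\lambda$ by $c^{|\lambda|}$ and does not change the basis.

\section{Proof of Proposition~\ref{factor}}

The proposition follows by applying the next lemma repeatedly with $m=1$.

\begin{lemma}\label{block}
Suppose that all the variables of $x'=(x^{(1)},\dots,x^{(m)})$ precede all those of $x''=(x^{(m+1)},\dots,x^{(n)})$. Split $V_r$ accordingly into blocks $V_r^{ij}$, with $i,j\in\{1,2\}$. Then $V$ is admissible if and only if every $V^{11}_r$ is invertible and the sequences
\[
V'=V^{11},\qquad V''=V^{22}-V^{21}(V^{11})^{-1}V^{12}
\]
are admissible for the induced orderings. In that case
\begin{equation}\label{blockprod}
P_{(\bl',\bl'')}=P_{\bl'}[A]\,P_{\bl''}(x''),\qquad P^*_{(\bl',\bl'')}=P^*_{\bl'}[A^*]\,P^*_{\bl''}(x''),
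\end{equation}
where, for $a\le m$,
\begin{align*}
p_r[A_a]&=p_r(x^{(a)})+\sum_{b>m}\bigl(V_r^{21}(V_r^{11})^{-1}\bigr)(b,a)\,p_r(x^{(b)}),\\
p_r[A^*_a]&=p_r(x^{(a)})+\sum_{b>m}\bigl((V_r^{11})^{-1}V_r^{12}\bigr)(a,b)\,p_r(x^{(b)}).
\end{align*}
\end{lemma}

\begin{proof}
Suppose that $V$ is admissible, and set $x''=y''=0$ in \eqref{ldu}. By triangularity only the terms with $\bl''=\emptyset$ survive, and they form an expansion \eqref{ldu} of $\Pi_{V'}$. Hence the $V'_r$ are invertible and $V'$ is admissible.

The multi-partitions with $\bl'=\emptyset$ form a lower set. The corresponding $P_\bl$ and $P^*_\bl$ are therefore biorthogonal unitriangular bases of the functions of $x''$. By \eqref{gram}, the restriction of the form to these functions is determined by the lower right block of $V_r^{-1}$, which is $(V''_r)^{-1}$. Hence $V''$ is admissible.

Conversely, suppose that $V'$ and $V''$ are admissible. Completing the square in the exponent gives
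\[
\Pi_V(x,y)=\Pi_{V'}\bigl(A(x),A^*(y)\bigr)\,\Pi_{V''}(x'',y''),
\]
so the products \eqref{blockprod} satisfy \eqref{ldu}. It remains to check \eqref{degcrit}.

Let $N$ be a segment inside $x'$. If $Z$ is an $m$-tuple of new alphabets, then $P_{\bl'}[X'+Z]$ is $P_{\bl'}$ in more variables, so its $N$-degree is at most $S_N(\bl')$. This remains true when the power sums of $Z$ are replaced by functions of $x''$. If instead $N$ is the union of $x'$ and a segment $N''$ of $x''$, the product has $N$-degree at most $|\bl'|+S_{N''}(\bl'')=S_N(\bl)$.

The part of degree $|\bl'|$ in $x'$ is $P_{\bl'}(x')P_{\bl''}(x'')$, so $m_\bl$ has coefficient $1$. The same argument applies to $P^*$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{secmain}

By Proposition~\ref{factor} we may take $n=1$, and we may take $\K$ algebraically closed. We first settle the range of the parameters.

\begin{lemma}\label{range}
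If $q$ is not a root of unity, the sequence $c^r(1-t^r)/(1-q^r)$ is admissible if and only if the condition in {\rm(M)} holds. A sequence of the shape in {\rm(U)} is admissible if and only if $\beta\notin\Q_{\le0}$.
\end{lemma}

\begin{proof}
We take $c=1$ and use Lemma~\ref{special}. Under the condition in (M), no factor of \eqref{bmac} vanishes, so $v$ is admissible. Conversely, let $v$ be admissible. Then $t$ is not a root of unity, since $v_r\ne0$. So if $q^it^j=1$ with $(i,j)\ne(0,0)$, we have $i,j\ge1$ and $q\ne t$. But then
\begin{equation}\label{hook}
\frac{b_{(i+1,1^{j-1})}}{b_{(i)}\,b_{(1^{j-1})}}=\frac{1-q^it^j}{1-q^{i+1}t^{j-1}}
\end{equation}
vanishes at $(q,t)$, whereas it has to be a unit there.

For (U), first let $\beta$ be an indeterminate and $\zeta$ a primitive $k$th root of unity. Put $q=\zeta e^{\epsilon}$ and $t=\zeta e^{\beta\epsilon}$ in $\K(\beta)[[\epsilon]]$. Then $(1-t^r)/(1-q^r)$ reduces to the sequence in (U), and $b_\lambda$ reduces to
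\begin{equation}\label{buglov}
\prod_{\square\in\lambda,\ k\,\mid\,a(\square)+l(\square)+1}\ \frac{a(\square)+\beta(l(\square)+1)}{a(\square)+1+\beta\,l(\square)}\ne0 .
\end{equation}
So this sequence is admissible over $\K(\beta)$. At a value $\beta\notin\Q_{\le0}$ no factor of \eqref{buglov} vanishes. At a value $\beta=-i/j$ with $i\ge0$ and $j\ge1$, we may assume that $k\mid i+j$. The left side of \eqref{hook} is then $(i+\beta j)/(i+1+\beta(j-1))$, which vanishes at that value.
\end{proof}

From now on $v$ is admissible, and we must show that it has one of the two shapes in Lemma~\ref{range}. Put
\[
F(z)=\exp\sum_{r\ge1}\frac{v_rz^r}{r}=\sum_j f_jz^j,\qquad \prod_iF(x_iz)=\sum_j g_j(x)z^j,\qquad g_\mu=\prod_ig_{\mu_i}.
\]
Comparing $\Pi=\sum_\mu g_\mu(x)m_\mu(y)$ with \eqref{ldu}, we see that $g_\mu-b_\mu P_\mu$ is a combination of the $P_\lambda$ with $\lambda>\mu$. Thus the $g_\mu$ and the $P_\mu$ have the same span when $\mu$ runs over an upper set. Also $f_j=b_{(j)}\ne0$, so we can define
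\[
u_j=f_{j-1}/f_j,\qquad w_j=f_{j-2}/f_j\qquad(f_{-1}=f_{-2}=0).
\]
Note that $u_0=0$ and that $u_j\ne0$ for $j\ge1$.

Let $\Lambda^i$ be the space of symmetric functions of degree $i$. For $d\ge2j$, the upper set $\mu_1\ge d-j$ gives
\begin{equation}\label{level}
\sum_{i\le j}\Lambda^i\,g_{d-i}=\operatorname{span}\{P_\mu:\ |\mu|=d,\ \mu_1\ge d-j\}.
\end{equation}
In $N$ variables the $P_\mu$ with $\ell(\mu)>N$ vanish, and the others are linearly independent.

Let $h$ be a symmetric polynomial in $N$ variables, with homogeneous components $h_i$. We call $h$ a \emph{$d$-relation} if $\sum_ih_ig_{d-i}=0$. Counting dimensions in \eqref{level} shows that, for $d\ge2j$, the $d$-relations of degree at most $j$ form a space of dimension
\[
\#\{\nu:\ |\nu|\le j,\ \ell(\nu)=N\}.
\]
We need the following four cases.

(i) In two variables, for $s\ge2$, there is no nonzero $s$-relation of degree at most $1$.

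(ii) In two variables, for $s\ge4$, there is up to a scalar exactly one nonzero $s$-relation of degree at most $2$. We write it as $R_s=A_s+B_sm_1+C_sm_{11}+D_sm_2$, and $(C_s,D_s)\ne(0,0)$ by (i). On coefficients, being an $s$-relation means that
\begin{equation}\label{rel2}
A_s+B_s(u_i+u_j)+C_su_iu_j+D_s(w_i+w_j)=0\qquad(i+j=s).
\end{equation}

(iii) In two variables, for $s\ge6$, the $s$-relations of degree at most $3$ have the basis $R_s$, $m_1R_{s-1}$.

(iv) In three variables, for $d\ge6$, there is a $d$-relation $T_d=\sum_\nu\tau_\nu m_\nu$ of degree exactly $3$. The coefficients $\tau_\nu$ depend on $d$.

\begin{lemma}\label{threeterm}
We have $D_s=0$ for all large $s$.
\end{lemma}

\begin{proof}
We first observe that
\begin{equation}\label{affine}
\text{if }u_{i+1}=\alpha u_i+\alpha'\text{ for }0\le i\le5,\text{ then }D_6=0 .
\end{equation}
Indeed, $\alpha=1$ would give $u_i+u_j=6\alpha'$ for $i+j=6$, contradicting (i). So $u_i=c(1-\alpha^i)$ for $i\le6$ and some $c$. Then $(u_i-c)(u_j-c)=c^2\alpha^6$ for $i+j=6$, and (ii) gives $D_6=0$.

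Next, take the coefficient of $x_3^i$ in the identity that makes $T_d$ a relation, and divide by $f_i$. This replaces each $x_3^e$ in $T_d$ by $f_{i-e}/f_i$, and gives the $(d-i)$-relation in two variables
\[
T_d^{(i)}=\tau_3m_3+\tau_{21}m_{21}+(\tau_2+\tau_{21}u_i)m_2+(\tau_{11}+\tau_{111}u_i)m_{11}+(\text{degree}\le1).
\]
By (iii), there are scalars $\gamma$ and $\gamma'$, depending on $d$ and $i$, such that
\begin{equation}\label{contract}
T^{(i)}_d=\gamma'\,m_1R_{d-i-1}+\gamma R_{d-i}\qquad(0\le i\le d-6).
\end{equation}
Suppose now that $D_s\ne0$ for infinitely many $s$.

\smallskip
\noindent\emph{Case 1: $\tau_3=\tau_{21}=0$ for all large $d$.} We take $d$ large and normalize $\tau_{111}=1$. Then $\gamma'=0$, and
\[
(\tau_{11}+u_i,\ \tau_2)=\gamma\,(C_{d-i},D_{d-i})\qquad(0\le i\le d-6).
\]
The polynomial $T_d^{(0)}$ is nonzero, since otherwise $T_d=m_{111}$ and $g_{d-3}=0$. So $D_d\ne0$ implies $\tau_2\ne0$, which in turn implies $D_s\ne0$ for $6\le s\le d$. Hence $D_s\ne0$ for all $s\ge6$, and $\tau_2\ne0$ for all large $d$. Therefore
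\[
C_{d-i}/D_{d-i}=(\tau_{11}+u_i)/\tau_2 .
\]
Comparing this identity for $(d,i)$ and $(d+1,i+1)$ expresses $u_{i+1}$ as an affine function of $u_i$ for $0\le i\le d-6$. This contradicts \eqref{affine}.

\smallskip
\noindent\emph{Case 2: $(\tau_3,\tau_{21})\ne(0,0)$ for infinitely many $d$.} The cubic part of \eqref{contract} shows that the ratio $C_s:D_s$ is the same for all $s\ge5$. We normalize $D_s=1$ and $C_s=\kappa$ for $s\ge5$. Then, for every $d\ge6$, the cubic part gives $\gamma'=\tau_3$ and $\tau_{21}=(\kappa+1)\tau_3$. The quadratic part gives
\[
\tau_2+\tau_{21}u_i=\tau_3B_{d-i-1}+\gamma,\qquad \tau_{11}+\tau_{111}u_i=2\tau_3B_{d-i-1}+\kappa\gamma .
\]
Eliminating $\gamma$, we get
\begin{equation}\label{elim}
(2-\kappa)\,\tau_3B_{d-i-1}=(\tau_{11}-\kappa\tau_2)+(\tau_{111}-\kappa\tau_{21})\,u_i\qquad(0\le i\le d-6).
\end{equation}
If $\tau_3=0$ for some $d\ge7$, then $\tau_{21}=0$, and \eqref{elim} for $i=0,1$ gives $\tau_{111}=0$. This contradicts (iv). So $\tau_3\ne0$ for all $d\ge7$.

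Suppose that $\kappa=2$. For $s\ge5$ we have $R_s=A_s+B_sm_1+m_1^2$, and $A_s\ne0$ since otherwise $B_s+m_1$ would contradict (i). Hence $m_1$ divides $g_s(x_1,x_2)$ for $s\ge5$. It then divides every $g_\mu$ with $|\mu|=10$ and $\ell(\mu)\le2$. This is absurd, because these span the symmetric polynomials of degree $10$ in two variables.

So $\kappa\ne2$, and \eqref{elim} reads $B_{d-i-1}=\alpha_d+\alpha'_du_i$. We compare $(d,i)$ with $(d+1,i+1)$. By \eqref{affine}, $\alpha_d'=0$ for all large $d$. Thus $B_s$ equals a constant $B$ for $s\ge5$. Put $\eta_i=Bu_i+w_i$. Subtracting \eqref{rel2} for the pairs $(i+1,j)$ and $(i,j+1)$ gives
\begin{equation}\label{eta}
\eta_{i+1}-\eta_i+\kappa\,(u_ju_{i+1}-u_{j+1}u_i)=\eta_{j+1}-\eta_j\qquad(i\ge0,\ j\ge4).
\end{equation}
Three possibilities remain.
\begin{itemize}
\item If $\kappa=0$, then $\eta_i=i\eta_1$ for all $i$. This says that $\eta_1F'=(B+z)F$, so $\eta_1v_2=1$ and $v_3=0$. But $v_3\ne0$.
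\item If $\kappa\ne0$ and $u_j\ne u_{j'}$ for some $j,j'\ge4$, then the difference of \eqref{eta} for $j$ and for $j'$ contradicts \eqref{affine}.
\item If $u_j=c$ for all $j\ge4$, then $(x_1-c)(x_2-c)$ is a $7$-relation, contradicting $D_7=1$.\qedhere
\end{itemize}
\end{proof}

\begin{lemma}\label{constant}
If the sequence $u_j$ is eventually constant, then $v_r=c^r(1-t^r)$ for some $c\ne0$ and some $t$.
\end{lemma}

\begin{proof}
If $u_j=1/c$ for large $j$, then $(1-cz)F(z)$ is a polynomial, say of degree $m$. Suppose that $m\ge2$. In three variables, the component of degree $3m$ of $\prod_i(1-cx_i)F(x_i)$ is
\[
\sum_{i=0}^3(-c)^ie_i\,g_{3m-i}.
\]
It is also a nonzero multiple of $(x_1x_2x_3)^m=P_{(m,m,m)}(x_1,x_2,x_3)$. By \eqref{level} we get $m\ge3m-3$, a contradiction. Hence $F(z)=(1-ctz)/(1-cz)$ for some $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{threeterm}, for large $s$ the equations \eqref{rel2} take the form
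\begin{equation}\label{hyperbola}
(u_i-c_s)(u_j-c_s)=\rho_s\qquad(i+j=s).
\end{equation}
If $\rho_s\ne0$, this says that $u_j=\sigma_s(u_i)$ for the M\"obius involution $\sigma_s(z)=c_s+\rho_s/(z-c_s)$. If $\rho_s=0$, the pair $(1,s-1)$ shows that $c_s\ne0$, and the pair $(0,s)$ then gives $c_s=u_s$. There are three cases.

\smallskip
\noindent\emph{(a) $\rho_s\ne0$ for all large $s$.} Then $u_{i+1}=\sigma_{s+1}\sigma_s(u_i)$ for $0\le i\le s$. In particular $u_0,u_1,u_2$ are distinct, so $\sigma=\sigma_{s+1}\sigma_s$ does not depend on $s$, and $u_i=\sigma^i(0)$. The map $\sigma$ is conjugate to $z\mapsto qz$ or to $z\mapsto z+1$. Hence $u_i$ is a M\"obius function of $q^i$ or of $i$ that vanishes at $i=0$:
\[
u_i=\frac{1-q^i}{\alpha-\alpha'q^{i-1}}\qquad\text{or}\qquad u_i=\frac{i}{\alpha'+\alpha(i-1)} .
\]
In the first case $q$ is not a root of unity, because $u_i\ne0$ for $i\ge1$. We obtain $(1-\alpha z)F(z)=(1-\alpha'z)F(qz)$, that is, $v_r=(\alpha^r-\alpha'^{\,r})/(1-q^r)$. This has the shape (M); when $\alpha=0$, write it as $(\alpha'/q)^r/(1-q^{-r})$. In the second case $(1-\alpha z)F'=\alpha'F$, so $v_r=\alpha'\alpha^{r-1}$. This has the shape (U) with $k=1$.

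\smallskip
\noindent\emph{(b) $\rho_s=0$ for all large $s$.} The pair $(1,s-1)$ gives $u_s\in\{u_1,u_{s-1}\}$ for all large $s$. So $u_s$ is eventually constant, and Lemma~\ref{constant} gives the shape (M) with $q=0$.

\smallskip
\noindent\emph{(c) $\rho_s=0\ne\rho_{s+1}$ for infinitely many $s$.} Take such an $s$. If $i\le s$ and $u_i\ne c_s$, then $u_{s-i}=c_s$, and so $u_{i+1}=\sigma_{s+1}(c_s)$. The choice $i=0$ shows that this value is $u_1$. If $u_1\ne c_s$, induction would give $u_s=u_1\ne c_s$, which is false. Hence $c_s=u_1$. It follows that the set
\[
J=\{i\ge0:\ u_i\ne u_1\}
\]
contains no two consecutive integers. It contains $0$, and by Lemma~\ref{constant} we may assume that it is infinite.

Rescale $v$ so that $u_1=1$, and put $\epsilon_i=u_i-1$. Then \eqref{hyperbola} becomes
\[
\epsilon_i\epsilon_j+\alpha_s(\epsilon_i+\epsilon_j)+\alpha'_s=0\qquad(i+j=s).
\]
Let $s=i_0+j_0$ be large, with $i_0,j_0\in J$ and $j_0\ge1$. The pair $(i_0+1,j_0-1)$ gives $\alpha'_s=0$, and the pair $(i_0,j_0)$ gives $\alpha_s\ne0$. So for $i+j=s$ we have $i\in J$ if and only if $j\in J$, and in that case $1/\epsilon_i+1/\epsilon_j=-1/\alpha_s$.

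Let $k$ be the least positive element of $J$. We apply the above to $s$ and to $s+k$, for arbitrarily large $s\in J$. It shows that $i\in J$ if and only if $i+k\in J$, and that $1/\epsilon_{i+k}-1/\epsilon_i$ is a constant $\delta$ on $J$. Thus $J=k\N$ and $1/\epsilon_{kj}=j\delta-1$, where $\delta\ne0$ since $u_k\ne0$. With $\theta=1-1/\delta$ we get $f_{kj}/f_{kj-1}=(\theta+j-1)/j$, while $f_i=f_{i-1}$ for $k\nmid i$. Therefore
\[
F(z)=(1+z+\cdots+z^{k-1})(1-z^k)^{-\theta}.
\]
This is the shape (U) with $\beta=1+k(\theta-1)$.

\smallskip
In every case, Lemma~\ref{range} completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{cyclic}}

As in Macdonald's existence proof, we construct triangular operators that are adjoint to each other. In finitely many variables they have the form of the minuscule monopole operators of the cyclic quiver \cite{BFN}. We define them by constant terms, as is done for $n=1$ in \cite{FHHSY}.

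We work over $\Q(q)[[t_1,\dots,t_n]]$, and let $\mathfrak t$ be the ideal generated by the $t_a$. The kernel \eqref{cyckernel} is
\[
\Pi=\Omega\Bigl[\frac1{1-q}\sum_a\bigl(X^{(a)}-t_aX^{(a+1)}\bigr)Y^{(a)}\Bigr].
\]
For $N\in\N^n$, take auxiliary variables $z^{(a)}_1,\dots,z^{(a)}_{N_a}$. Put $Z_a=\sum_iz_i^{(a)}$ and $\bar Z_a=\sum_i1/z_i^{(a)}$, and let
\[
\Xi(z)=\prod_a\frac1{N_a!}\prod_{i\ne j}\bigl(1-z_i^{(a)}/z_j^{(a)}\bigr).
\]
Define
\[
\E_Nf=\CT_z\ \Xi(z)\ \Omega\Bigl[\sum_a\bar Z_a\bigl(X^{(a)}-t_aX^{(a+1)}+t_aZ_{a+1}\bigr)\Bigr]\ f\bigl[X+(q^{-1}-1)Z\bigr],
\]
where $X^{(a)}$ is replaced in $f$ by $X^{(a)}+(q^{-1}-1)Z_a$ for each $a$. The coefficient of each monomial in the $t_a$ is a finite sum, and $\E_N$ preserves degrees. Let $\E^*_N$ be the same operator for the reversed cycle, obtained by replacing the pair $(t_a,\,a+1)$ by $(t_{a-1},\,a-1)$.

\begin{lemma}\label{adjoint}
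The action of $\E_N$ on $\Pi$ in the variables $x$ equals the action of $\E^*_N$ on $\Pi$ in the variables $y$.
\end{lemma}

\begin{proof}
Since $(q^{-1}-1)/(1-q)=q^{-1}$, the quotient $\Pi^{-1}\E_N\Pi$ is the constant term of
\[
\Xi(z)\,\Omega\Bigl[\sum_a\Bigl(t_a\bar Z_aZ_{a+1}+\bar Z_a\bigl(X^{(a)}-t_aX^{(a+1)}\bigr)+q^{-1}Z_a\bigl(Y^{(a)}-t_{a-1}Y^{(a-1)}\bigr)\Bigr)\Bigr].
\]
The substitution $z_i^{(a)}\mapsto q/z_i^{(a)}$ preserves $\Xi$ and the constant term. It turns this expression into the one for $\Pi^{-1}\E^*_N\Pi$.
\end{proof}

\begin{lemma}\label{finite}
Restrict each alphabet $x^{(a)}$ to its first $N_a+L$ variables. Then, modulo $\mathfrak t^{L+1}$,
\begin{equation}\label{difference}
\E_Nf\equiv\sum_I\prod_a\frac{\prod_{i\in I_a,\ j\notin I_{a+1}}\bigl(1-t_ax_j^{(a+1)}/x_i^{(a)}\bigr)}{\prod_{i\in I_a,\ j\notin I_a}\bigl(1-x_j^{(a)}/x_i^{(a)}\bigr)}\ \mathsf T_I^{-1}f .
\end{equation}
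The sum is over the tuples of subsets $I_a\subset\{1,\dots,N_a+L\}$ with $|I_a|=N_a$, and $\mathsf T_I$ multiplies $x_i^{(a)}$ by $q$ for each $i\in I_a$.
\end{lemma}

\begin{proof}
Consider first a single alphabet with $N+L$ variables. Let $\varphi(z_1,\dots,z_N)$ be a symmetric Laurent polynomial with all exponents at least $-L$. We claim that
\begin{equation}\label{gysin}
\CT_z\ \Xi(z)\,\Omega[\bar ZX]\,\varphi(z)=\sum_{|I|=N}\frac{\varphi(x_I)}{\prod_{i\in I,\,j\notin I}(1-x_j/x_i)} .
\end{equation}
It suffices to take a Laurent Schur polynomial $\varphi=s_\nu$, with $\nu_1\ge\dots\ge\nu_N\ge-L$. By the Cauchy identity and the orthogonality of Schur polynomials, the left side is $s_\nu(x)$ if $\nu_N\ge0$, and $0$ otherwise. The right side is the Laplace expansion of the alternant with exponents
\[
\nu_1+N+L-1,\ \dots,\ \nu_N+L,\ L-1,\ \dots,\ 0,
\]
divided by the Vandermonde determinant. It equals $s_\nu(x)$ if $\nu_N\ge0$. Otherwise it vanishes, since $\nu_N+L$ is a repeated exponent.

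Now let
\[
\varphi=\Omega\Bigl[\sum_at_a\bar Z_a\bigl(Z_{a+1}-X^{(a+1)}\bigr)\Bigr]\,f\bigl[X+(q^{-1}-1)Z\bigr].
\]
In the terms of order at most $L$ in $\mathfrak t$, every $z_i^{(a)}$ has exponents at least $-L$. We may therefore apply \eqref{gysin} to each alphabet, and this gives \eqref{difference}.
\end{proof}

The initial segments of the $\xi$-ordering are the vectors $N(\theta)$, for $\theta\in\mathbb R$, with $N(\theta)_a=\max(0,\lfloor\theta-\xi_a\rfloor)$.

\begin{lemma}\label{triangular}
Let $N=N(\theta)$. Then $\E_Nm_\bl$ and $\E^*_Nm_\bl$ are combinations of the $m_\bmu$ with $\bmu\le\bl$ in the $\xi$-ordering. In both, the coefficient of $m_\bl$ is congruent to $q^{-S_N(\bl)}$ modulo $\mathfrak t$.
\end{lemma}

\begin{proof}
Let $K=N(\theta')$ be any initial segment, and take $L\ge|\bl|$ with $N_a+L\ge K_a$ for all $a$. We extend $\deg_K$ to rational functions in the usual way. For a term $I$ of \eqref{difference}, put
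\[
u_a=\#\{i\in I_a:\ i>K_a\},\qquad u'_a=\#\{j\notin I_a:\ j\le K_a\},
\]
so that $u'_a-u_a=K_a-N_a$. The denominator of this term has $K$-degree $\sum_au_au'_a$. Each coefficient of its numerator, as a polynomial in the $t_a$, has $K$-degree at most $\sum_au_au'_{a+1}$. For $\E^*_N$ the latter bound is $\sum_au_au'_{a-1}$.

We claim that $u$ and $u'$ are similarly ordered. Suppose that $\theta'\ge\theta$, and let $e=\lfloor\theta'-\theta\rfloor$. Then $K_b-N_b\le e+1$ for every $b$, and $K_a-N_a\ge e$ whenever $N_a>0$. If $u_a>u_b$, then $N_a>0$, and so
\[
u'_a\ge u_a+e\ge u_b+e+1\ge u'_b .
\]
If $\theta'<\theta$, the same argument applies with $(u,N)$ and $(u',K)$ exchanged.

By the rearrangement inequality, $\sum_au_au'_{a\pm1}\le\sum_au_au'_a$. Hence the terms of order at most $L$ in $\E_Nm_\bl$ and $\E_N^*m_\bl$ have $K$-degree at most $S_K(\bl)$. Since $L$ is arbitrarily large, \eqref{degcrit} gives the triangularity.

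Modulo $\mathfrak t$ the numerators in \eqref{difference} equal $1$. Order the monomials lexicographically, following the list of variables. The coefficient of $\mathsf T_I^{-1}$ has leading term $1$ if $I_a=\{1,\dots,N_a\}$ for all $a$, and it has a smaller leading monomial otherwise. The leading monomial of $m_\bl$ is thus multiplied by $q^{-S_N(\bl)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cyclic}]
Fix a degree $d$. A multi-partition of $d$ is determined by finitely many of the numbers $S_N(\bl)$. We can therefore choose finitely many initial segments $N$ and rational numbers $c_N$ such that the elements $\sum_Nc_Nq^{-S_N(\bl)}$ are pairwise distinct. Let $\E=\sum_Nc_N\E_N$ and $\E^*=\sum_Nc_N\E^*_N$.

By Lemma~\ref{triangular}, both operators are triangular with distinct diagonal entries, say $\varepsilon_\bl$ and $\varepsilon^*_\bl$. Moreover $\varepsilon_\bl\ne\varepsilon^*_\bmu$ for $\bl\ne\bmu$. Over the fraction field of $\Q(q)[[t_1,\dots,t_n]]$ they therefore have unitriangular eigenbases $\{P_\bl\}$ and $\{P^*_\bl\}$.

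Write the component of degree $d$ of $\Pi$ as $\sum b_{\bl\bmu}P_\bl(x)P^*_\bmu(y)$. Lemma~\ref{adjoint} gives $b_{\bl\bmu}(\varepsilon_\bl-\varepsilon^*_\bmu)=0$, so $b_{\bl\bmu}=0$ for $\bl\ne\bmu$. The diagonal coefficients are nonzero because
\[
\det V_r=\frac{1-t_1^r\cdots t_n^r}{(1-q^r)^n}\ne0 .
\]
This is \eqref{ldu}. By Section~\ref{secdef}, the bases are defined over $\Q(q,t_1,\dots,t_n)$.
\end{proof}

\section{Properties and special cases}\label{secprop}

\subsection{Norm} In Theorem~\ref{main}, the proof of Lemma~\ref{block} gives
\[
\langle P_\bl,P^*_\bl\rangle_V^{-1}=\prod_a c_a^{|\lambda^{(a)}|}\,b_{\lambda^{(a)}}.
\]
Here $c_a$ is the scaling parameter of the $a$th pivot, and $b_{\lambda^{(a)}}$ is given by \eqref{bmac} or \eqref{buglov} at the parameters of that pivot.

\subsection{The known factorizations} The kernel in \cite[\S4.3]{GL} has $V_r(a,b)=\omega_{\max(a,b)}$, where $\omega_a=(q^{(a-n)r}-t^r)/(1-q^r)$. Hence $\Delta_a=\omega_a\prod_{b<a}(\omega_b-\omega_{b+1})$, and
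\[
v_r^{(1)}=q^{(1-n)r}\,\frac{1-(q^{n-1}t)^r}{1-q^r},\qquad v^{(a)}_r=q^{(a-n)r}\,\frac{1-(q^{n-a}t)^r}{1-(q^{n-a+1}t)^r}\quad(a\ge2).
\]
These pivots are of type (M), and $L_r(b,a)=\omega_b/\omega_a$ for $b\ge a$. We recover Theorem~1 and Proposition~2 of \cite{GL}.

The kernel of \cite{S1} has $V_r=(1-t^r\pi)(1-q^r\pi)^{-1}$, where $\pi$ is a cyclic permutation matrix. Here $\Delta_a(r)=(1-t^{ar}q^{(n-a)r})/(1-q^{nr})$. The pivots are again of type (M), with parameters $(t^{a-1}q^{n-a+1},\,t^aq^{n-a})$. This gives a factorization of the kind observed by Haiman.

\subsection{Specializations of the cyclic family} Each operator $\E_N$ in Lemma~\ref{triangular} is triangular and has a triangular adjoint. The polynomials of Theorem~\ref{cyclic} are therefore joint eigenfunctions of all of them.

If $\xi_{a+1}-\xi_a>d-1$ for $1\le a<n$, the $\xi$-ordering agrees with the standard ordering in degree $d$. Proposition~\ref{factor} then gives the stable limit
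\[
P_\bl=P^{(q,\,t_1\cdots t_n)}_{\lambda^{(n)}}[X^{(n)}]\ \prod_{a<n}P^{(q,0)}_{\lambda^{(a)}}\bigl[X^{(a)}-t_aX^{(a+1)}\bigr].
\]

At the other extreme, $0<\xi_1<\dots<\xi_n<1$ gives the interleaved ordering of \cite{FI,S2}. When $q$ and all the $t_a$ vanish, \eqref{cyckernel} is the Cauchy kernel for products of Schur functions. The minors in Section~\ref{secdef} are thus nonzero at $q=0$, and Lemma~\ref{special} applies. At $q=0$ the pair $P^*_\bl,P_\bl$ becomes Shoji's pair of multi-parameter Hall--Littlewood functions \cite[Proposition~2.12]{S2}.

\subsection{An example} Take $n=2$ and the interleaved ordering. Let $V$ be admissible, with $V_r(1,1)\ne0$ for all $r$, and put $\ell_r=V_r(2,1)/V_r(1,1)$. Triangularity gives
\[
P_{((1,1),\emptyset)}=e_2(x^{(1)})+c\,e_2(x^{(2)})
\]
for some $c$. This function is orthogonal to all functions of $x^{(2)}$, so it vanishes under $p_r(x^{(1)})\mapsto-\ell_rp_r(x^{(2)})$. This forces $c=-\ell_1^2$ and $\ell_2=-\ell_1^2$.

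For the kernel \eqref{cyckernel} we have $\ell_r=-t_1^r$, and
\[
P_{((1,1),\emptyset)}=e_2(x^{(1)})-t_1^2\,e_2(x^{(2)}),
\]
which is not of the form given in Proposition~\ref{factor}. For the scalar product of \cite{GL} we have $\ell_r=q^r(1-t^r)/(1-q^rt^r)$, and the condition $\ell_2=-\ell_1^2$ fails. That scalar product is therefore not admissible for the interleaved ordering. We leave open the determination of all admissible scalar products for a given $\xi$-ordering.

\end{document}
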